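\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\mathrm{Id}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}

\title{The hierarchy of plate models for sheets with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A plate of thickness $h$ whose elastic energy is of order $h^\beta$, $2<\beta<4$, is described
by the linear bending energy on the set of linearized isometries. Friesecke, James and M\"uller
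proved this in the sense of $\Gamma$-convergence, assuming for $\beta<3$ that the plate is simply
connected. We prove it for every bounded Lipschitz domain. The main step is to approximate a
linearized isometry by smooth exact isometries that close up around all the holes. The same
construction shows that smooth maps are dense among the $W^{2,2}$ isometric immersions of an
arbitrary bounded Lipschitz domain. This removes the extra assumption on the boundary from
Hornung's density theorem.
\end{abstract}
\maketitle

\section{Introduction}

Over the last three decades, the classical theories of plates have been derived from nonlinear
elasticity by $\Gamma$-convergence. The theory one obtains depends on the order $h^\beta$ of the
energy per unit volume, where $h$ is the thickness. For $\beta=2$ it is Kirchhoff's theory,
defined on $W^{2,2}$ isometric immersions of the midplane $S\subset\R^2$ \cite{FJM02}. For
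$\beta=4$ it is the theory of von K\'arm\'an. In between, Friesecke, James and M\"uller
\cite{FJM06} found the linear bending energy, restricted to in-plane and out-of-plane
displacements $u,v$ with
\[
2\sym\nabla u+\nabla v\otimes\nabla v=0\,.
\]
Such pairs are called linearized isometries.

In \cite{FJM06}, compactness and the lower bound are proved for all bounded Lipschitz domains.
For $2<\beta<3$, the upper bound is proved for simply connected ones. The reason is that the
recovery sequence has to be isometric to higher and higher order as $\beta$ approaches $2$. It is
therefore built from exact isometric immersions with third component $\e v$, which are found by
developing the flat metric $\id-\e^2\nabla v\otimes\nabla v$ onto the plane. Around a hole, the
developing map need not close up, even if $u$ and $v$ are analytic. This leaves open whether
holes impose further constraints as $\beta$ decreases, like the higher order constraints proposed
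for shells in \cite{LP}.

In \cite{Pa}, Pakzad proved that isometric immersions that are smooth up to the boundary are
dense among the $W^{2,2}$ isometric immersions of a regular convex domain. Hornung
\cite{Ho1,Ho2} extended this to Lipschitz domains whose outer normal exists and is continuous
outside a closed set of zero length. For general Lipschitz boundaries, M\"uller and Pakzad
\cite{MP} approximated solutions of $\det\nabla^2v=0$ by Lipschitz solutions. Smooth
approximation is a basic tool in the derivation of bending theories, see e.g.~\cite{CD,Sch}, and
it fails for hyperbolic metrics \cite{DKM}. The restrictions on $S$ persist in recent work:
\cite{To} assumes both simple connectedness and Hornung's condition, and \cite{dBS} assumes
convexity for $2<\beta<4$.

Here, we prove both the $\Gamma$-convergence result and the density theorem for all bounded
Lipschitz domains. We start from an idea in Olbermann's derivation of the small deflection regime
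for d-cones \cite{Ol}. He first constructs a cone that is exactly isometric but not closed. Then
he perturbs the curvature in the ODE for its frame by finitely many parameters, and closes the gap
with the implicit function theorem, although the Jacobian degenerates with the deflection.
Perturbations of framed curves that restore prescribed end values are also used in \cite{Ho2}.

For a general plate there are six closing conditions for each hole, and the rulings are not known
in advance. They may form Cantor-like families or touch the boundary. We deal with both
difficulties by an anisotropic blow-up. Near almost every ruling, the blown-up surface converges
to an explicit piece of a cone or cylinder, and the group of rigid motions converges to a
nilpotent group. Consequently, the surface can be replaced by finitely many smooth folds, chosen
by Vitali's covering theorem. In the nilpotent group the closing problem is non-degenerate, and it
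is solved by three more folds for each cut that we make.

The paper is arranged as follows. Section \ref{sec:results} contains the model and the results,
with the short deduction of compactness and the lower bound from \cite{FJM06}. In Section
\ref{sec:frames} we solve the closing problem, and in Section \ref{sec:bands} we carry out the
blow-up. The two are combined in Section \ref{sec:recovery}. Section \ref{sec:annulus} gives an
example in which the construction of \cite{FJM06} does not close up.

\medskip\noindent
{\bf Notation.} $S\subset\R^2$ is a bounded, connected, open set with Lipschitz boundary. Thus
$\partial S$ is a finite union of disjoint Jordan curves. $C^\infty(\bar S)$ is the space of
smooth functions on $S$ with bounded derivatives of all orders. These extend smoothly to $\R^2$
\cite[Ch.~VI]{St}. We write $\PP$ for the three-dimensional space of affine functions on $\R^2$.
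Affine maps and affine vector fields on $\R^5$ are regarded as $6\times6$ matrices.

\section{The $\Gamma$-limit and the approximation theorem}
\label{sec:results}

Let $W:\R^{3\times3}\to[0,\infty]$ be a Borel function that is $C^2$ near $SO(3)$ and satisfies
\[
W(\id)=0,\qquad W(RF)=W(F)\ \text{ for }R\in SO(3),\qquad W(F)\geq c\dist^2(F,SO(3))
\]
with $c>0$. Set $Q_3(F)=D^2W(\id)(F,F)$, and $Q_2(F)=\min_{d\in\R^3}Q_3(F+d\otimes e_3)$ for
$F\in\R^{2\times2}\subset\R^{3\times3}$. With $\Omega=S\times(-\frac12,\frac12)$, the energy of
$y\in W^{1,2}(\Omega;\R^3)$ is
\[
I_h(y)=\int_\Omega W(\nabla_hy)\,\d x\,,\qquad
\nabla_hy=(\partial_1y\,|\,\partial_2y\,|\,h^{-1}\partial_3y)\,.
\]
We fix $\beta\in(2,4)$ and write $\e=h^{\beta/2-1}$. The rescaled displacements of $y_h$ are
defined by
\[
\int_{-1/2}^{1/2}y_h(x,x_3)\,\d x_3=\big(x+\e^2u_h(x),\,\e v_h(x)\big)\,,\qquad x\in S\,.
\]

We treat exact and linearized isometries together. Let $\mu$ be a symmetric $2\times2$ matrix
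that is either zero or positive definite. A scalar $\mu$ stands for $\mu\,\id$. For
$\varphi=(u,v)$ consider
\begin{equation}\label{eq:C}
2\sym\nabla u+\nabla v\otimes\nabla v+\nabla u^T\mu\nabla u=0\,.
\end{equation}
For $\mu=\e^2>0$, this says that $(x+\e^2u,\e v)$ is an isometric immersion. Let
$Y_0(S)=W^{1,2}(S;\R^2)\times W^{2,2}(S)$, let $Y_\mu(S)=W^{2,2}(S;\R^3)$ for $\mu\neq0$, and let
$\A_\mu(S)$ be the set of solutions of \eqref{eq:C} in $Y_\mu(S)$. The limit functional is
\[
I_0(u,v)=\begin{cases}\frac1{24}\int_SQ_2(\nabla^2v)\,\d x&\text{if }(u,v)\in\A_0(S)\\
+\infty&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:gamma}
Let $S$ be any bounded Lipschitz domain and $2<\beta<4$.

\emph{Compactness:} If $\limsup_{h\to0}h^{-\beta}I_h(y_h)<\infty$, then, after composing $y_h$
with rigid motions and passing to a subsequence,
\begin{equation}\label{eq:conv}
u_h\rightharpoonup u\ \text{ in }W^{1,2}(S;\R^2)\,,\qquad v_h\to v\ \text{ in }W^{1,2}(S)
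\end{equation}
for some $(u,v)\in\A_0(S)$.

\emph{Lower bound:} Whenever \eqref{eq:conv} holds,
$\liminf_{h\to0}h^{-\beta}I_h(y_h)\geq I_0(u,v)$.

\emph{Upper bound:} For every $(u,v)\in\A_0(S)$ there are $y_h$ such that $(u_h,v_h)\to(u,v)$
strongly in $W^{1,2}$ and $h^{-\beta}I_h(y_h)\to I_0(u,v)$.
\end{theorem}

The new part is the upper bound. It rests on the following theorem.

\begin{theorem}\label{thm:approx}
Let $\mu_0\in\{0,1\}$, $\varphi\in\A_{\mu_0}(S)$ and $\eta>0$. There are a neighborhood $J$ of
$\mu_0$ in $[0,1]$ and maps
\[
\varphi_\mu\in\A_\mu(S)\cap C^\infty(\bar S;\R^3)\,,\qquad\mu\in J\,,
\]
depending continuously on $\mu$ in every $C^k(\bar S)$, such that
$\|\varphi_{\mu_0}-\varphi\|_{Y_{\mu_0}(S)}<\eta$.
\end{theorem}

The case $\mu_0=1$, and the case $\mu_0=0$ followed by a diagonal argument, give the next
statements.

\begin{corollary}
Let $S$ be any bounded Lipschitz domain.
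\begin{itemize}
\item[(i)] Every isometric immersion in $W^{2,2}(S;\R^3)$ is the strong $W^{2,2}$ limit of
isometric immersions in $C^\infty(\bar S;\R^3)$.
\item[(ii)] For every $(u,v)\in\A_0(S)$ there are isometric immersions
$(x+\e^2u_\e,\e v_\e)\in C^\infty(\bar S;\R^3)$ with $u_\e\to u$ in $W^{1,2}$ and $v_\e\to v$ in
$W^{2,2}$ as $\e\to0$.
\end{itemize}
\end{corollary}

\begin{proof}[Proof of compactness and lower bound in Theorem \ref{thm:gamma}]
The compactness statement is proved in \cite{FJM06} for every bounded Lipschitz domain, together
with the lower bound along the normalized sequence $R_hy_h+c_h$ that it provides. Suppose that
$y_h$ itself satisfies \eqref{eq:conv} and has energy $O(h^\beta)$. Comparing the averaged
gradients of the two sequences gives $R_h=\id+O(\e)$. Hence the two limits $v$ differ by an affine
function. The left hand side of \eqref{eq:C} for $(u_h,v_h)$ and $\mu=\e^2$ is unchanged by rigid
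motions, so $2\sym\nabla u+\nabla v\otimes\nabla v$ is the same for both limits. Therefore $I_0$
is the same as well.
\end{proof}

\section{Frames, folds and the closing problem}
\label{sec:frames}

Equation \eqref{eq:C} says that the quadratic form
\[
q_\mu=2\,\d u\cdot\d x+\d v^2+\d u\cdot\mu\,\d u
\]
on $\R^5\ni(u,v,x)$ vanishes on the graph of $\varphi$. Let $G_\mu$ be the identity component of
the group of affine maps of $\R^5$ that preserve $x$ and $q_\mu$. It acts on solutions of
\eqref{eq:C} through their graphs.

If $\mu\neq0$ and $y=(\mu^{-1/2}x+\mu^{1/2}u,v)$, then $q_\mu=|\d y|^2-\d x\cdot\mu^{-1}\d x$.
So $G_\mu$ is the group of orientation preserving rigid motions of $y$. The group $G_0$ consists
of the maps
\begin{equation}\label{eq:G0}
(u,v,x)\mapsto\big(u+\zeta(x)-v\nabla\ell,\ v+\ell(x),\ x\big)\,,
\end{equation}
where $(\zeta,\ell)$ is an affine solution of \eqref{eq:C} with $\mu=0$. In both cases, $G_\mu$
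acts simply transitively on the affine solutions. For $\ell\in\PP$, the vector field
\[
X_\mu(\ell)(u,v,x)=\big(-v\nabla\ell,\ \ell(x+\mu u),\ 0\big)
\]
preserves $x$ and $q_\mu$. These fields and their brackets span the Lie algebra of $G_\mu$. Note
that the formula for $X_\mu$ makes sense for every symmetric $\mu$.

\begin{defi}
The \emph{frame} of a solution $\varphi$ is the $G_\mu$-valued map $g$ such that $g(x)$ takes the
zero solution to the first order Taylor polynomial of $\varphi$ at $x$. The \emph{curvature} of
$\varphi$ is the field $A$ of symmetric matrices for which
\begin{equation}\label{eq:frame}
\partial_ig(x)=g(x)\,X_\mu\big(e_i\cdot A(x)(\,\cdot\,-x)\big)\,,\qquad i=1,2\,.
\end{equation}
\end{defi}

For $\mu=1$, \eqref{eq:frame} is the Gauss--Weingarten system of $y=(x+u,v)$, with
$A_{ij}=\partial_i\partial_jy\cdot(\partial_1y\times\partial_2y)$. For $\mu=0$ it holds with
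$A=\nabla^2v$. This follows from \eqref{eq:G0} and the identity
\begin{equation}\label{eq:D2u}
\partial_i\partial_ju=-(\partial_i\partial_jv)\nabla v\,,
\end{equation}
which is obtained by differentiating \eqref{eq:C}. All other $\mu$ reduce to $\mu=1$ by a change
of coordinates
\begin{equation}\label{eq:change}
x=M\tilde x+x_0\,,\qquad u=\lambda^2M^{-T}\tilde u\,,\qquad v=\lambda\tilde v\,,
\end{equation}
with $M$ invertible and $\lambda\neq0$. Any such change turns $q_\mu$ into
$\lambda^2q_{\tilde\mu}$. It conjugates $G_\mu$ to $G_{\tilde\mu}$, frames to frames and
$X_\mu(\ell)$ to $X_{\tilde\mu}(\tilde\ell)$, where
\begin{equation}\label{eq:rules}
\tilde\mu=\lambda^2M^{-1}\mu M^{-T}\,,\qquad\tilde\ell(\tilde x)=\lambda^{-1}\ell(x)\,,\qquad
\tilde A=\lambda^{-1}M^TAM\,.
\end{equation}

Our first lemma shows that it is enough to approximate the curvature.

\begin{lemma}\label{lem:conv}
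Let $U$ be a bounded Lipschitz domain and $\mu\in\{0,1\}$. Let $\varphi_n,\varphi\in\A_\mu(U)$
have frames $g_n,g$ and curvatures $A_n\to A$ in $L^2(U)$. Then there are $\Lambda_n\in G_\mu$
with $\Lambda_n\varphi_n\to\varphi$ in $Y_\mu(U)$ and $\Lambda_ng_n\to g$ in $W^{1,1}(U)$. If
$g_n\to g$ in $L^1$ on a non-empty open subset of $U$, one may take $\Lambda_n=\id$.
\end{lemma}

\begin{proof}
Let $\mu=0$. By \eqref{eq:G0} we may add any affine function to $v_n$, and afterwards any
infinitesimal rigid motion to $u_n$. The inequalities of Poincar\'e and Korn then give $v_n\to v$
in $W^{2,2}\subset W^{1,4}$ and $u_n\to u$ in $W^{1,2}$. By \eqref{eq:D2u}, $u_n\to u$ in
$W^{2,1}$, so the frames converge in $W^{1,1}$.

Let $\mu=1$, and translate the immersions $y_n$ to have mean zero. They are bounded in $W^{2,2}$,
so every subsequence has a further subsequence along which $\nabla y_n$ converges almost
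everywhere. Since $\partial_i\partial_jy_n=(A_n)_{ij}\,\partial_1y_n\times\partial_2y_n$, this
subsequence converges strongly in $W^{2,2}$. The frame $\bar g$ of the limit solves
\eqref{eq:frame} with the same $A$ as $g$, so $\bar gg^{-1}$ is constant. Hence the distance from
$\varphi$ to the orbit of $\varphi_n$ tends to zero.

For the last assertion, observe that $\Lambda_n=(\Lambda_ng_n)g_n^{-1}$ then tends to $\id$.
\end{proof}

\begin{defi}
Let $\ell,w\in\PP$ and $k\in C_0^\infty(\R)$. Let $\gamma:\R\to G_\mu$ solve
\[
\gamma'(r)=k(r)\,\gamma(r)X_\mu(\ell-rw)\,,\qquad\gamma=\id\text{ near }-\infty\,.
\]
The \emph{fold} with data $(\ell,w,k)$ is the map $\varphi$ on $\{w>0\}$ given by
$(\varphi(x),x)=g(x)(0,0,x)$, where $g=\gamma(\ell/w)$.
\end{defi}

For $r=\ell(x)/w(x)$, the field $X_\mu(\ell-rw)$ vanishes at $(0,0,x)$. So the derivative of $g$
does not contribute to $\nabla\varphi$. It follows that a fold is a smooth solution of
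\eqref{eq:C} with frame $g$. It depends smoothly on $\mu$, and its curvature is
\begin{equation}\label{eq:foldA}
\frac{k(r)}w\,(\nabla\ell-r\nabla w)\otimes(\nabla\ell-r\nabla w)\,,\qquad r=\ell/w\,.
\end{equation}

We come to the closing problem. Denote the coordinates of the plane by $(z,s)$. Let $w=1+cs$ be
positive on an interval $[s_0,s_1]$. Define $H_*=\gamma_*(1)\in G_0$ by
\begin{equation}\label{eq:model}
\gamma_*'(r)=\gamma_*(r)X_0(z-rw)\,,\qquad\gamma_*(0)=\id\,.
\end{equation}
This is the change of frame across the blow-up limit that we will find in Section
\ref{sec:bands}. Every nearby change of frame can be realized by three folds.

\begin{lemma}\label{lem:close}
There is an open neighborhood $\OO$ of $(0,H_*)$ in
$\R^{2\times2}_{\rm sym}\times\R^{6\times6}$ with the following property. Let $(\mu,H)\in\OO$,
with $\mu$ zero or positive definite and $H\in G_\mu$. Then \eqref{eq:C} has a smooth solution
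$\psi[\mu,H]$ on $\R\times[s_0,s_1]$ whose frame equals
\[
\id\ \text{ for }z\leq\tfrac1{16}w\,,\qquad H\ \text{ for }z\geq\tfrac{15}{16}w\,.
\]
It depends continuously on $(\mu,H)$ in every $C^k_{\rm loc}$, and its curvature is bounded
independently of $(\mu,H)$.
\end{lemma}

\begin{proof}
We first introduce coordinates on the groups. For $\mu=0$ they are the usual coordinates on the
free nilpotent group of step two, see e.g.~\cite{Mo}. Let $\mathcal R$ be the three-dimensional
space of infinitesimal rigid motions of the plane. Let $\Pi$ be the projection of the affine maps
$\R^2\to\R^2$ onto $\mathcal R$ that deletes the symmetric part of the gradient. If the first
three components of $H(0,0,x)$ are $(\zeta(x),\ell(x))$, set
\[
\chi(H)=\big(\ell,\ \Pi(2\zeta+\ell\nabla\ell)\big)\in\PP\times\mathcal R\,.
\]
For small $\mu$, the map $\chi$ is injective on the part of $G_\mu$ in a fixed bounded
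neighborhood of $H_*$. Indeed, if $\chi(H)=\chi(\hat H)$, then $\ell=\hat\ell$, and
$\zeta-\hat\zeta$ is linear with symmetric gradient. Subtracting the two equations \eqref{eq:C}
gives
\[
2|\nabla\zeta-\nabla\hat\zeta|\leq|\mu|\,\big(|\nabla\zeta|+|\nabla\hat\zeta|\big)\,
|\nabla\zeta-\nabla\hat\zeta|\,.
\]
Hence $\zeta=\hat\zeta$, and $H=\hat H$.

For $\ell=b+p\cdot x$ and $\hat\ell=\hat b+\hat p\cdot x$, put
\[
\ell\wedge\hat\ell=\hat\ell\,\nabla\ell-\ell\,\nabla\hat\ell
=\hat bp-b\hat p+(p\otimes\hat p-\hat p\otimes p)x\in\mathcal R\,.
\]
In suitable bases of $\PP$ and $\mathcal R$, this is the cross product. Let $\xi:[0,1]\to\PP$ be
Lipschitz with $\xi(0)=0$, and let $\gamma'=\gamma X_0(\xi')$, $\gamma(0)=\id$. In the form
\eqref{eq:G0}, $\gamma$ corresponds to $(\zeta,\xi)$ with $\zeta'=-\xi'\nabla\xi$. Therefore
\begin{equation}\label{eq:area}
\chi(\gamma(1))=\Big(\xi(1),\ -\int_0^1\xi\wedge\xi'\,\d r\Big)\,.
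\end{equation}
The choice $\xi=rz-\frac12r^2w$ gives $\chi(H_*)=(z-\frac12w,\ \frac16z\wedge w)$.

Fix $k_0\in C_0^\infty((-1,1))$ with integral $1$. For $\ell\in\PP$, $\tau\in\R$ and any symmetric
$\mu$, let $E(\ell,\tau,\mu)$ be the value at $r=1$ of the solution of
\[
\gamma'=k_0(r)\,\gamma X_\mu(\ell-\tau rw)\,,\qquad\gamma(-1)=\id\,.
\]
This is a smooth function, and $E(\ell,0,\mu)=\exp X_\mu(\ell)$. Set
\[
F(\ell_1,\ell_2,\ell_3;\tau,\mu)=\chi(E_1E_2E_3)\,,\qquad E_j=E(\ell_j,\tau,\mu)\,.
\]
Applying \eqref{eq:area} to the polygon with edges $\ell_1,\ell_2,\ell_3$, we get
\begin{equation}\label{eq:F}
F(\ell_1,\ell_2,\ell_3;0,0)=\big(\ell_1+\ell_2+\ell_3,\ -(\ell_1+\ell_2)\wedge(\ell_2+\ell_3)\big)\,.
\end{equation}
Now let
\[
\ell_j^*=\tfrac13(z-r_jw)\,,\qquad(r_1,r_2,r_3)=\big(\tfrac18,\tfrac12,\tfrac78\big)\,.
\]
At this point, \eqref{eq:F} equals
\[
\Big(z-\tfrac12w,\ -\tfrac19\big(2z-\tfrac58w\big)\wedge\big(2z-\tfrac{11}8w\big)\Big)
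=\big(z-\tfrac12w,\ \tfrac16z\wedge w\big)=\chi(H_*)\,.
\]
The three sums in \eqref{eq:F} are linear coordinates on $\PP^3$. The cross product has surjective
derivative at every pair of linearly independent vectors, and $z\wedge w\neq0$. So the derivative
of \eqref{eq:F} at $(\ell_1^*,\ell_2^*,\ell_3^*)$ is surjective. The implicit function theorem
gives smooth functions $\ell_j(\tau,\mu,H)$ near $(0,0,H_*)$, equal to $\ell_j^*$ at that point,
such that $F=\chi(H)$. If $H\in G_\mu$, the injectivity of $\chi$ yields $E_1E_2E_3=H$.

Fix a small $\tau>0$ and a small neighborhood $\OO$ such that
\[
\big|3\ell_j/w-(z/w-r_j)\big|+3\tau<\tfrac1{16}
\qquad\text{for }0\leq z\leq w,\ s_0\leq s\leq s_1\,.
\]
Let $g_j$ be the frame of the fold with data $(\ell_j,w,\tau^{-1}k_0(\cdot/\tau))$. On this
trapezoid, $g_j=\id$ for $z/w\leq r_j-\frac1{16}$, and $g_j=E_j$ for $z/w\geq r_j+\frac1{16}$. The
three transition regions are disjoint. Hence $g_1g_2g_3$ is locally a constant left multiple of
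one of the $g_j$, and it is the frame of a smooth solution. We extend it by $\id$ to the left of
the trapezoid and by $H$ to the right. Continuity is clear from the construction, and the bound on
the curvature follows from \eqref{eq:foldA}.
\end{proof}

\section{Blow-up along the rulings}
\label{sec:bands}

In this section, $\mu\in\{0,1\}$ and $\varphi\in\A_\mu(S)$ are fixed. Let $g$ be the frame and $A$
the curvature, and let $\nu$ be the measure $|A|^2\d x$ on $S$. Put $f=\nabla v$ if $\mu=0$, and
$f=\nabla y$ with $y=(x+u,v)$ if $\mu=1$. For $\mu=0$, equation \eqref{eq:C} implies
$\det\nabla^2v=0$. We use the following theorem of Kirchheim \cite{Ki} and Pakzad \cite{Pa}; see
also \cite{FJM06,MP,Ho1}.

\begin{theorem}\label{thm:dev}
Let $f=\nabla v$ with $v\in W^{2,2}(S)$ and $\det\nabla^2v=0$, or let $f=\nabla y$ with
$y\in W^{2,2}(S;\R^3)$ an isometric immersion. Then $f$ is continuous in $S$. Let $D$ be the set
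of points of $S$ that have no neighborhood on which $f$ is constant. Then every $x\in D$ lies on
an open segment in $S$, with both endpoints in $\partial S$, on which $f$ is constant.
\end{theorem}

Every $x\in D$ is the limit of points $x_n\in D$ with $f(x_n)\neq f(x)$. Otherwise $f$, which is
continuous and locally constant off $D$, would be constant near $x$. The segments through the
$x_n$ cannot meet a segment through $x$, so their directions converge to its direction. Hence the
segment through $x$ is unique, and all its points belong to $D$. We call these segments
\emph{rulings}. Two rulings either coincide or are disjoint. If finitely many rulings are removed
from $S$, then each side of each of them is adjacent to a single component of the remainder.

We recall the standard local description of a developable surface. Given a point of $D$, choose
Euclidean coordinates in which it is the origin and its ruling is vertical. Rulings through nearby
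points are almost vertical. So there are $R>0$ and arbitrarily small $r_0>0$ such that, for $t$ in
the compact set $K=\{t\in[-r_0,r_0]:(t,0)\in D\}$, the ruling through $(t,0)$ is
\[
\sigma_t=\{(t+sm(t),s):a(t)<s<b(t)\}\,,\qquad a(t)<-R\,,\quad b(t)>R\,.
\]
These rulings cover a neighborhood of the origin in $D$. The functions $a$ and $b$ are
semicontinuous, and $m$ is Lipschitz because the rulings are disjoint. We extend $m$ affinely to
the gaps of $K$ in $I=[\min K,\max K]$, and write
\[
\Psi(t,s)=(t+sm(t),s)\,,\qquad\omega(t)=(1,-m(t))\,,\qquad\Sigma(E)=\bigcup_{t\in E}\sigma_t\,.
\]

Let $t_0\in K$ and $a(t_0)<s^-<0<s^+<b(t_0)$. Let $t_1<t_2$ be points of $K$ close enough to
$t_0$. We claim that $\Psi$ is a bi-Lipschitz map from $[t_1,t_2]\times[s^-,s^+]$ onto a trapezoid
in $S$, and that $f\circ\Psi$ does not depend on $s$ there. Indeed, the trapezoid stays in $S$,
and the rulings stay disjoint, over a slightly larger range of $s$. This bounds $1+sm'$ below by a
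positive constant for $s\in[s^-,s^+]$, uniformly in $t_1,t_2$. The smaller trapezoid over a gap of
$K$ contains no point of $D$. A ruling through such a point could not cross the lateral sides, so
it would cross the gap. This proves the claim.

It follows that $A\circ\Psi$ annihilates $(m,1)$, so it is a multiple of $\omega\otimes\omega$. By
\eqref{eq:frame} and the chain rule, $g\circ\Psi$ is a $W^{1,2}$ function $\gamma(t)$ of $t$
alone, and
\begin{equation}\label{eq:local}
\gamma'(t)=\kappa(t)\,\gamma(t)X_\mu\big(x_1-t-m(t)x_2\big)\,,\qquad
A(\Psi(t,s))=\frac{\kappa(t)}{1+sm'(t)}\,\omega(t)\otimes\omega(t)
\end{equation}
almost everywhere on the rectangle. If $r_0$ is small, the case $t_0=0$ defines $\gamma$ and
$\kappa\in L^2(I)$ on all of $I$. They are the same for all the rectangles.

By Lusin's theorem, $K$ is, up to a null set, a countable union of compact sets $L$ on which $a$
and $b$ are continuous. Nearby points of $\partial S$ are joined by small arcs of $\partial S$.
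After subdividing $L$, we may thus assume the following for $t,t'\in L$. The upper endpoints of
$\sigma_t$ and $\sigma_{t'}$ are joined by an arc of $\partial S$ of diameter less than $R$, and
so are the lower ones. These diameters tend to $0$ as $t'\to t$. We call such a set $L$, together
with its coordinate system, a \emph{family}.

If $E\subset K$ is a null set, then so is $\Sigma(E)$, because $\Psi$ is Lipschitz on bounded
sets. Since $A=0$ off $D$, there are countably many families whose sets $\Sigma(L)$ cover
$\nu$-almost all of $S$. We fix them from now on.

\begin{defi}
Let $t<t'$ belong to a family $L$. The \emph{band} $B=B(t,t')$ is the component of
$S\setminus(\sigma_t\cup\sigma_{t'})$ that contains $(t,t')\times\{0\}$. Its closure in $S$ is
$\bar B=B\cup\sigma_t\cup\sigma_{t'}$.
\end{defi}

\begin{lemma}\label{lem:bands}
\begin{itemize}
\item[(i)] $B$ is adjacent to $\sigma_t$ only from the right, and to $\sigma_{t'}$ only from the
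left. It contains $\Sigma(L\cap(t,t'))$.
\item[(ii)] Bands of one family whose intervals $[t,t']$ are disjoint have disjoint closures in
$S$.
\item[(iii)] As $t'\downarrow t$, we have $\sup_B\dist(\cdot,\sigma_t)\to0$. If
$a(t)<s^-<0<s^+<b(t)$, then $B\cap\{s^-\leq x_2\leq s^+\}$ is eventually the trapezoid between
$\sigma_t$ and $\sigma_{t'}$.
\item[(iv)] Let $U\subset S$ be open, with $S\cap\partial U$ contained in finitely many rulings.
If $\sigma_t\subset U$, then $\bar B\subset U$ for $t'$ close to $t$.
\end{itemize}
\end{lemma}

\begin{proof}
The two rulings and the two boundary arcs form a closed curve that does not meet $B$. It meets the
$x_1$-axis only at $t$ and $t'$, where it crosses. So its winding number is $\pm1$ on $B$, and $0$
on the axis outside $[t,t']$. In particular, $B$ meets the axis exactly in $(t,t')$. Any ruling
other than $\sigma_t,\sigma_{t'}$ is either contained in $B$ or disjoint from $\bar B$. This gives
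(i). In (ii), it shows that the rulings bounding either band do not meet the closure of the other.
The bands are thus equal or disjoint, and they differ on the axis.

The winding number vanishes outside the convex hull of the curve, which gives the first part of
(iii). Eventually the arcs avoid the strip $\{s^-\leq x_2\leq s^+\}$. The winding number then
vanishes in the strip outside the trapezoid, which gives the second part.

In (iv), we may assume that $\sigma_t$ is not among the finitely many rulings. Each of them has a
point at positive distance from $\sigma_t$. By (iii) it is eventually not contained in $\bar B$,
and hence disjoint from it. So the connected set $\bar B$ meets $U$ but not $\partial U$.
\end{proof}

Let $t$ be a limit point of $L$ from the right. In what follows, $\delta>0$ runs through the
values with $t+\delta\in L$, and $B_\delta=B(t,t+\delta)$. For $0<\rho\leq\infty$, let $\nu_\rho$
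be the restriction of $\nu$ to $\{\dist(\cdot,\partial S)<\rho\}$, and set
\[
\Theta_\rho(t)=\limsup_{\delta\to0}\delta^{-1}\nu_\rho(B_\delta)\,.
\]

\begin{defi}
Such a point $t$, and the ruling $\sigma_t$, are called \emph{regular} if $t$ is a Lebesgue point
of $\kappa$ and $m'$ in the $L^2$ sense, and
\[
\kappa(t)\neq0\,,\qquad\Theta_\infty(t)<\infty\,,\qquad\lim_{\rho\to0}\Theta_\rho(t)=0\,.
\]
\end{defi}

By Vitali's covering theorem and Lemma \ref{lem:bands}(ii), the set $\{\Theta_\rho>\theta\}$ has
outer measure at most $\nu_\rho(S)/\theta$. Moreover, $\Theta_\rho$ is monotone in $\rho$, and
$\nu_\rho(S)\to0$ as $\rho\to0$. Hence almost every $t\in L$ with $\kappa(t)\neq0$ is regular. All
but countably many points of $K$ are limit points of $K$ from both sides. Their rulings are
covered by countably many open trapezoids on which \eqref{eq:local} holds, so
$\nu(\Sigma(L\cap\{\kappa=0\}))=0$. We conclude that
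\begin{equation}\label{eq:ae}
\nu\big(\Sigma(\{t\in L:t\text{ is not regular}\})\big)=0\,.
\end{equation}

At a regular point $t$ we blow up by the change of coordinates \eqref{eq:change} with
$\tilde x=(z,s)$ and
\begin{equation}\label{eq:blow}
z=\frac{x_1-t-m(t)x_2}\delta\,,\qquad s=x_2\,,\qquad\lambda=\kappa(t)\delta^2\,.
\end{equation}
Here $|M^{-1}|\leq C/\delta$, so $|\tilde\mu|\leq C\delta^2$ by \eqref{eq:rules}. Put $c=m'(t)$
and $w=1+cs$. The ruling $\sigma_t$ lies on the line $z=0$, and $\sigma_{t+\delta}$ lies on a line
$z=1+c_\delta s$ with $c_\delta\to c$.

\begin{lemma}\label{lem:blow}
Let $t$ be regular.
\begin{itemize}
\item[(i)] $w>0$ on the closed interval $[a(t),b(t)]$.
\item[(ii)] In the coordinates \eqref{eq:blow}, $\gamma(t)^{-1}\gamma(t+\delta)$ converges to
$H_*$ as $\delta\to0$.
\item[(iii)] For every $\eta>0$ there is $k\in C_0^\infty((0,1))$ with the following property.
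Take the fold with data $(z,w,k)$ in the coordinates \eqref{eq:blow}, and let $A_\delta$ be its
curvature in the original coordinates. Then, for all small $\delta$,
\[
\int_{B_\delta}|A-A_\delta|^2\,\d x\leq\eta\,\delta\,.
\]
Moreover, this fold is smooth near the closure of $B_\delta$ in $\R^2$. Its frame is $\id$ near
$\sigma_t$ and constant near $\sigma_{t+\delta}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $a=a(t)$ and $b=b(t)$. For small $\rho>0$, let
\[
T_\delta=B_\delta\cap\{a+\rho\leq s\leq b-\rho\}\,,\qquad
A_*=\frac{\kappa(t)}{w(s)}\,\omega(t)\otimes\omega(t)\,.
\]
For small $\delta$, Lemma \ref{lem:bands}(iii) gives
$T_\delta=\Psi((t,t+\delta)\times[a+\rho,b-\rho])$. The Jacobian $1+sm'$ is bounded above and
below there by positive constants that do not depend on $\delta$. In particular $w>0$ on $(a,b)$.
Since $t$ is a Lebesgue point, \eqref{eq:local} implies
\begin{equation}\label{eq:core}
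\delta^{-1}\int_{T_\delta}|A-A_*|^2\,\d x\to0\,.
\end{equation}
The width of $T_\delta$ at height $s$ is $\delta(1+c_\delta s)$. Therefore
\[
\kappa(t)^2|\omega(t)|^4\int_{a+\rho}^{b-\rho}\frac{\d s}{w(s)}
=\lim_{\delta\to0}\delta^{-1}\nu(T_\delta)\leq\Theta_\infty(t)\,.
\]
Letting $\rho\to0$, we see that $1/w$ is integrable on $(a,b)$. As $w$ is affine, this proves (i).

Let $\gamma_\delta(r)$ be $\gamma(t)^{-1}\gamma(t+\delta r)$, written in the new coordinates. By
\eqref{eq:local} and \eqref{eq:rules},
\[
\gamma_\delta'(r)=\frac{\kappa(t+\delta r)}{\kappa(t)}\,\gamma_\delta(r)\,
X_{\tilde\mu}\Big(z-r-\frac{m(t+\delta r)-m(t)}\delta\,s\Big)\,,\qquad\gamma_\delta(0)=\id\,.
\]
The coefficients converge in $L^1(0,1)$ to those of \eqref{eq:model}. Gronwall's inequality gives
(ii).

Let $k\in C_0^\infty((0,1))$ with $0\leq k\leq1$. The last two assertions of (iii) follow from
(i), Lemma \ref{lem:bands}(iii) and $c_\delta\to c$. By \eqref{eq:foldA} and \eqref{eq:rules},
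with $r=z/w$,
\[
A_\delta=\frac{\kappa(t)k(r)}w\,\big(\omega(t)-\delta rc\,e_2\big)\otimes
\big(\omega(t)-\delta rc\,e_2\big)\,.
\]
Together with \eqref{eq:core}, this gives
\[
\limsup_{\delta\to0}\delta^{-1}\int_{T_\delta}|A-A_\delta|^2\,\d x\leq C\int_0^1|1-k|^2\,\d r\,.
\]
Here and below, $C$ does not depend on $\rho$ or $k$, by (i). For small $\delta$, the set
$B_\delta\setminus T_\delta$ lies within distance $C\rho$ of the endpoints of $\sigma_t$. There,
$A_\delta$ is bounded by $C$ and vanishes outside a set of area $C\rho\delta$. Hence
\[
\limsup_{\delta\to0}\delta^{-1}\int_{B_\delta\setminus T_\delta}|A-A_\delta|^2\,\d x
\leq2\Theta_{C\rho}(t)+C\rho\,.
\]
We add the two estimates, let $\rho\to0$, and choose $k$ close to $1$ in $L^2(0,1)$.
\end{proof}

Now we can approximate the curvature on all of $S$ by that of finitely many folds.

\begin{lemma}\label{lem:vitali}
Let $Z$ be a finite union of rulings and $\eta>0$. There are finitely many bands $B_j$, each with
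a regular left ruling, such that the sets $\bar B_j$ are disjoint from each other and from $Z$. On
them there are folds as in Lemma \ref{lem:blow}(iii), whose curvatures $A_j$ satisfy
\[
\int_S\Big|A-\sum_j\mathbf 1_{B_j}A_j\Big|^2\,\d x\leq3\eta\,.
\]
\end{lemma}

\begin{proof}
Choose families $L_1,\dots,L_p$ with $\nu(S\setminus\bigcup_i\Sigma(L_i))\leq\eta$. We treat them
one after the other. At the $i$th stage, let $U$ be the complement in $S$ of $Z$ and of the
closures of the bands chosen so far. With finitely many exceptions, every ruling lies in $U$ or in
one of those bands. Let $E$ be the set of regular $t\in L_i$ with $\sigma_t\subset U$.

Consider the intervals $[t,t+\delta]$ with $t\in E$ and $t+\delta\in L_i$ for which
$\bar B_\delta\subset U$ and the conclusion of Lemma \ref{lem:blow}(iii) holds with
$\eta/(p(1+\operatorname{diam}L_i))$ in place of $\eta$. By that lemma and Lemma
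\ref{lem:bands}(iv), they form a Vitali cover of $E$. The finite measure
$E'\mapsto\nu(\Sigma(E'))$ is absolutely continuous. So we can select finitely many disjoint
intervals such that the uncovered part $E'$ of $E$ satisfies $\nu(\Sigma(E'))\leq\eta/p$. We add
the corresponding bands to our collection. Their closures in $S$ are disjoint by Lemma
\ref{lem:bands}(ii).

After $p$ stages, the errors inside the bands sum to at most $\eta$. By \eqref{eq:ae} and Lemma
\ref{lem:bands}(i), we have $\nu(S\setminus\bigcup_jB_j)\leq2\eta$.
\end{proof}

\section{Construction of the recovery sequence in Theorem \ref{thm:gamma}}
\label{sec:recovery}

We will cut the sheet along a few regular rulings, build a smooth solution on the cut sheet, and
close each cut by Lemma \ref{lem:close}. The bands used for closing are fixed before the folds on
the cut sheet are chosen. This allows us to make the gaps small enough for the lemma to apply.

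\begin{proof}[Proof of Theorem \ref{thm:approx}]
We use the notation of Section \ref{sec:bands} for the given $\varphi\in\A_{\mu_0}(S)$. Let
$\theta>0$.

\medskip\noindent\emph{Step 1: the cuts.}
Suppose that $\sigma^1,\dots,\sigma^N$ are distinct rulings such that
$S'=S\setminus\bigcup_i\sigma^i$ is connected. Then $N$ is less than the number of components of
$\partial S$. Otherwise the graph with these components as vertices and the $\sigma^i$ as edges
would contain a cycle. Adding boundary arcs, we would get a closed curve outside $S'$ whose
winding number differs on the two sides of some $\sigma^i$.

We may therefore choose a maximal set of regular rulings $\sigma^1,\dots,\sigma^N$, possibly
empty, for which $S'$ is connected. Then
\begin{equation}\label{eq:sep}
\text{every other regular ruling separates }S'\,.
\end{equation}

For each $i$, choose a band $B^i=B(t,t+\delta)$ with $t$ regular and $\sigma_t=\sigma^i$. Put
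$\hat\sigma^i=\sigma_{t+\delta}$ and $H^i=\gamma(t)^{-1}\gamma(t+\delta)$. By Lemma
\ref{lem:blow}(i), there are $s_0<a(t)$ and $s_1>b(t)$ with $w>0$ on $[s_0,s_1]$. Let $\OO^i$ be
the corresponding neighborhood from Lemma \ref{lem:close}. It does not depend on $\delta$. We take
the numbers $\delta$ so small that the following holds.
\begin{itemize}
\item[(a)] The sets $\bar B^i$ are pairwise disjoint.
\item[(b)] In the coordinates \eqref{eq:blow}, $\bar B^i\subset\{s_0<s<s_1\}$,
$\hat\sigma^i\subset\{z>\frac{15}{16}w\}$, and the transform of $(\mu_0,H^i)$ belongs to $\OO^i$.
\item[(c)] The curvature $A_\psi$ of any solution $\psi$ from Lemma \ref{lem:close}, written in
the original coordinates, satisfies $\int_{B^i}|A-A_\psi|^2\leq\theta/N$.
\end{itemize}
Here (a) and (b) are possible by Lemma \ref{lem:bands}(iii), (iv) and Lemma \ref{lem:blow}(ii).
For (c), note that $\nu(B^i)\to0$ as $\delta\to0$. Also, by \eqref{eq:rules} and \eqref{eq:blow},
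$A_\psi$ is bounded independently of $\delta$ and vanishes outside a set of area $C\delta$.

\medskip\noindent\emph{Step 2: smooth solutions on the cut sheet.}
Apply Lemma \ref{lem:vitali} with $Z=\bigcup_i(\sigma^i\cup\hat\sigma^i)$ and $\eta=1/n$. The data
of each fold, with its blow-up coordinates, define a fold for every $\mu\in[0,1]$. We assemble
these folds to a solution $\varphi_{n,\mu}$ of \eqref{eq:C} on $S'$. We start from the zero
solution and insert one fold at a time.

Let $B$ be the next band, with left ruling $\sigma$ and right ruling $\hat\sigma$. Let $g_B$ be
the frame of its fold. It equals $\id$ near $\sigma$ and a constant $H$ near $\hat\sigma$. The
frame $g_{\rm old}$ constructed so far is locally constant outside the closures of the previous
bands. So it equals a constant $\Lambda$ near $\bar B$. By \eqref{eq:sep}, $S'\setminus\sigma$ has
two components, $S^-$ on the left of $\sigma$ and $S^+\supset B\cup\hat\sigma$ on the right. Set
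\[
g_{\rm new}=\begin{cases}
g_{\rm old}&\text{on }S^-\cup\sigma\\
\Lambda g_B&\text{on }B\\
\Lambda H\Lambda^{-1}g_{\rm old}&\text{on }S^+\setminus B\,.
\end{cases}
\]
This equals $\Lambda$ near $\sigma$ and $\Lambda H$ near $\hat\sigma$. Hence it is again the frame
of a smooth solution on $S'$, and the curvature has changed only in $B$.

Let $g_{n,\mu}$ be the final frame. It takes finitely many values outside the bands, and in each
band it is a constant multiple of the frame of a fold. So all derivatives of $\varphi_{n,\mu}$ are
bounded on $S'$, and they depend continuously on $\mu$ in the supremum norm. The curvature of
$\varphi_{n,\mu_0}$ tends to $A$ in $L^2$ as $n\to\infty$.

\medskip\noindent\emph{Step 3: the gaps.}
The closures of the bands of Step 2 avoid $Z$. Hence $g_{n,\mu}$ has a constant value
$P^i_{n,\mu}$ along the left side of $\sigma^i$, and a constant value $\hat P^i_{n,\mu}$ near
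$\hat\sigma^i$. Put
\[
H^i_{n,\mu}=(P^i_{n,\mu})^{-1}\hat P^i_{n,\mu}\in G_\mu\,.
\]
Apply Lemma \ref{lem:conv} on one disc in $S'$ to obtain $\Lambda_n$. By the last assertion of
that lemma and the connectedness of $S'$, we have $\Lambda_ng_{n,\mu_0}\to g$ in $W^{1,1}$ on
every open disc or half-disc contained in $S'$.

In the coordinates of the family of $B^i$, take small half-discs centered at $(t,0)$ and
$(t+\delta,0)$, to the left of $\sigma^i$ and $\hat\sigma^i$. The traces of $g\in W^{1,1}(S)$ on
their diameters are $\gamma(t)$ and $\gamma(t+\delta)$. By continuity of the trace,
$\Lambda_nP^i_{n,\mu_0}\to\gamma(t)$ and $\Lambda_n\hat P^i_{n,\mu_0}\to\gamma(t+\delta)$. Thus
\[
H^i_{n,\mu_0}\to H^i\qquad\text{as }n\to\infty\,.
\]

\medskip\noindent\emph{Step 4: closing.}
By (b), we can fix $n\geq3/\theta$ such that the transform of $(\mu_0,H^i_{n,\mu_0})$ lies in
$\OO^i$ for all $i$. By continuity, the same holds for $(\mu,H^i_{n,\mu})$ when $\mu$ is in a
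neighborhood $J$ of $\mu_0$ in $[0,1]$. Let $g^i_\mu$ be the frame of the solution given by Lemma
\ref{lem:close}, written in the original coordinates. Define
\[
g_\mu=\begin{cases}
P^i_{n,\mu}\,g^i_\mu&\text{on }B^i\cup\sigma^i,\quad i=1,\dots,N\\
g_{n,\mu}&\text{elsewhere in }S\,.
\end{cases}
\]
By (a), (b) and Lemma \ref{lem:bands}(i), this equals $P^i_{n,\mu}$ on both sides of $\sigma^i$,
and $\hat P^i_{n,\mu}$ on both sides of $\hat\sigma^i$. So it is the frame of a solution
$\varphi_\mu\in C^\infty(\bar S;\R^3)$, which depends continuously on $\mu\in J$ in every
$C^k(\bar S)$. By (c) and Lemma \ref{lem:vitali}, the squared $L^2$ distance between the
curvatures of $\varphi_{\mu_0}$ and $\varphi$ is at most $2\theta$.

If $\theta$ was chosen small enough, Lemma \ref{lem:conv} on $S$ gives $\Lambda\in G_{\mu_0}$ such
that $\Lambda\varphi_{\mu_0}$ is as close to $\varphi$ in $Y_{\mu_0}(S)$ as we wish. The fields
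$X_{\mu_0}(\ell)$ generate the Lie algebra of the connected group $G_{\mu_0}$, so $\Lambda$ is a
finite product $\prod_j\exp X_{\mu_0}(\ell_j)$. The maps
$\big(\prod_j\exp X_\mu(\ell_j)\big)\varphi_\mu$ satisfy all the assertions of the theorem.
\end{proof}

With smooth exact isometries at hand, we can use the usual ansatz from \cite{FJM02,FJM06}.

\begin{proof}[Proof of Theorem \ref{thm:gamma}, upper bound]
The functional $I_0$ is continuous on $\A_0(S)$ in the norm of $Y_0(S)$. By Theorem
\ref{thm:approx} and a diagonal argument, we may therefore assume that $(u,v)=\varphi_0$, where
$\varphi_\mu=(u^\mu,v^\mu)$ is as in that theorem. For small $h$, the map
$\bar y_\e=(x+\e^2u^{\e^2},\e v^{\e^2})$ is then a smooth isometric immersion of $S$. Let $n_\e$
be its normal and $R_\e=(\nabla\bar y_\e\,|\,n_\e)\in SO(3)$. Uniformly on $S$, we have
$R_\e\to\id$, and the second fundamental form of $\bar y_\e$ is $\e\nabla^2v+o(\e)$.

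Choose $d\in C^\infty(\bar S;\R^3)$, depending linearly on $\nabla^2v$, such that
$Q_3(-\nabla^2v+d\otimes e_3)=Q_2(\nabla^2v)$. Set
\[
y_h(x,x_3)=\bar y_\e(x)+hx_3\,n_\e(x)+\tfrac12h^2\e\,x_3^2\,d(x)\,.
\]
Then, uniformly on $\Omega$,
\[
R_\e^T\nabla_hy_h=\id+h\e\,x_3\big(-\nabla^2v+d\otimes e_3\big)+o(h\e)\,.
\]
Since $(h\e)^2=h^\beta$, frame indifference and Taylor's formula give
\[
h^{-\beta}I_h(y_h)\to\frac12\int_\Omega x_3^2\,Q_2(\nabla^2v)\,\d x=I_0(u,v)\,.
\]
Finally, $u_h=u^{\e^2}+O(h^2/\e)$ and $v_h=v^{\e^2}+O(h^2)$ in $C^1(\bar S)$, and $h^2/\e\to0$.
Hence $(u_h,v_h)\to(u,v)$.
\end{proof}

\section{Conical deformations of an annulus}
\label{sec:annulus}

We end with an example in the geometry of \cite{Ol}. It shows that two features of the simply
connected case are lost. Let $S=\{1<|x|<2\}$, and in polar coordinates let $v=r\,p(\vartheta)$,
with $p$ smooth and $2\pi$-periodic. Then $\det\nabla^2v=0$. On the universal cover, the solutions
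$u$ of \eqref{eq:C} with $\mu=0$ are, up to infinitesimal rigid motions,
\[
u=r\big(-\tfrac12p^2\,e_r+q\,e_\vartheta\big)\,,\qquad q'=\tfrac12(p^2-p'^2)\,.
\]
They are single-valued if and only if
\begin{equation}\label{eq:dcone}
\int_0^{2\pi}(p^2-p'^2)\,\d\vartheta=0\,,
\end{equation}
which is the constraint in \cite{Ol}. So the condition $(u,v)\in\A_0(S)$ in Theorem
\ref{thm:gamma} cannot be weakened to $\det\nabla^2v=0$.

Next, suppose that $(\Phi,\e v)$ is a $W^{2,2}$ isometric immersion of $S$, with $\e$ small. Then
$\Phi$ is a local isometry into the plane for the metric
\[
|\d x|^2-\e^2\d v^2=\d\varrho^2+\varrho^2\,\frac{1-\e^2(p^2+p'^2)}{(1-\e^2p^2)^2}\,\d\vartheta^2\,,
\qquad\varrho=r\sqrt{1-\e^2p^2}\,.
\]
This is the metric of a cone, and its total angle must belong to $2\pi\mathbb Z$. That angle is
\[
2\pi+\frac{\e^2}2\int_0^{2\pi}(p^2-p'^2)\,\d\vartheta
+\frac{\e^4}8\int_0^{2\pi}(3p^4-6p^2p'^2-p'^4)\,\d\vartheta+O(\e^6)\,.
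\]
Take $p=\sqrt{3/2}+\cos2\vartheta$, which satisfies \eqref{eq:dcone}. The mean values of $p^4$,
$p^2p'^2$ and $p'^4$ are $\frac{57}8$, $\frac72$ and $6$. The angle is therefore
$2\pi(1-\frac{45}{64}\e^4)+O(\e^6)$. Thus $(u,v)$ is an analytic linearized isometry, but for
small $\e>0$ no $W^{2,2}$ isometric immersion of $S$ has third component $\e v$. On a sheet with
holes, the out-of-plane displacement has to be corrected as well.

\end{document}
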